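\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\ol}{\overline}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gin}{\Gamma_{\mathrm{in}}}
\newcommand{\Gout}{\Gamma_{\mathrm{out}}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A short construction of good elliptic operators]
{A short construction of good elliptic operators on Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
David and Mayboroda found a uniformly elliptic operator $\dv a\nabla$, with a continuous scalar coefficient, whose elliptic measure on the four-corner Cantor set is the normalized Hausdorff measure. We give a short proof of their theorem, in which $a$ is obtained by solving one linear Dirichlet problem in a disc with four holes. The argument also applies to Cantor sets in higher dimensions.
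\end{abstract}

\maketitle

\noindent{\bf Key words:} Elliptic measure, Cantor set, scalar coefficient, Fredholm alternative.

\medskip\noindent
AMS classification 35J15, 35J25, 31A15, 28A80.

\tableofcontents

\section{Introduction}

Harmonic measure on the four-corner Cantor set $K\subset\R^2$ is singular with respect to the length $\cH^1_{\vert K}$. Carleson \cite{Car} proved that it is even carried by a set of dimension less than $1$, and the singularity is now known to be a general feature of purely unrectifiable sets of finite length \cite{AHM3TV}. David and Mayboroda \cite{DM} discovered that it can be removed by changing the operator. They constructed a continuous function $a$ on $\R^2\sm K$, bounded between two positive constants, such that the elliptic measure of
\begin{equation}\label{1.1}
L=\dv a\nabla,
\end{equation}
with pole at infinity, is a multiple of $\cH^1_{\vert K}$. The purpose of this note is to give a simpler proof of that result, which is stated in full as Theorem \ref{main}.

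Let us recall how such operators have been built so far. By self-similarity, \cite{DM} reduces the problem to a disc with four round holes. There one needs a coefficient and a solution whose values and normal derivatives on the five circles fit those of their own rescaled copies. This is the heart of the matter. It is achieved by drawing two orthogonal families of curves, the level lines of the solution and of a conjugate function, and taking for $a$ the ratio of the lengths of the two gradients. One has to insert a model near the critical point, steer the curves so that they connect the circles at constant speed, integrate the orthogonal field, and reflect across the axes of symmetry. Perstneva \cite{Per} extended this planar method to a family of snowflakes. The recovery of a scalar coefficient from a given solution, by means of its gradient flow, is also studied in \cite{BMT}. In another direction, \cite{DJJ,CJT} keep the Laplacian and adjust the Cantor set, whose dimension is then less than $1$.

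We keep from \cite{DM} the reduction to a disc with holes and the approximation of $K$ by circles, but we replace the construction in that disc. If $w$ and $\phi$ are real solutions of the same Schr\"odinger equation, with no common zero, then
\begin{equation}\label{1.2}
u=\arg(w+i\phi)\quad\text{solves}\quad \dv\big((w^2+\phi^2)\nabla u\big)=0 .
\end{equation}
This identity is classical. It is the conservation of current in Madelung's form of the Schr\"odinger equation \cite{Mad}, and a variant of the Liouville transform used in the Calder\'on problem \cite{SU}. Our observation is that it makes the matching problem linear. On a boundary where $\phi=0$ and $w=\pm1$, the coefficient equals $1$, the function $u$ is locally constant, and $|\nabla u|=|\nabla\phi|$. So we write down a function $\phi$ with the desired slope, take $\Delta\phi/\phi$ as the potential, and solve a Dirichlet problem for $w$. There is exactly one solvability condition. It says that four circles of radius $1/4$ have the same total length as the unit circle.

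No curves, conjugate functions or symmetries are involved. The critical points of $u$ need no attention, because we never divide by a gradient.

Section \ref{S2} contains the lemma just described, and Section \ref{S3} uses it to define $a$. In Section \ref{S4} we state the theorem and deduce it from Green's formula. Section \ref{S5}, which is not needed for the main result, treats Cantor sets in $\R^n$, a case raised as a question at the end of \cite{DM}.

\section{Solutions of $\dv b\nabla u=0$ with prescribed boundary data}
\label{S2}

Let $A\subset\R^n$ be a bounded connected open set with smooth boundary and outer unit normal $\nu$. Boundary integrals are taken with respect to surface measure. We use the Fredholm alternative in the following standard form \cite[\S6.2.3 and \S6.3.2]{Ev}. Let $q,g\in C^\infty(\ol A)$ be real, and let $X$ be the space of functions in $C^\infty(\ol A)$ that vanish on $\p A$. Then the equation $(\Delta-q)h=g$ has a solution $h\in X$ if and only if $\int_A g\psi=0$ for every $\psi\in X$ such that $(\Delta-q)\psi=0$.

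\begin{lemma}\label{key}
Suppose that $\p A$ is the union of two disjoint compact sets $\Gin$ and $\Gout$. Let $\phi\in X$ be positive in $A$ and harmonic near $\p A$, with $\nabla\phi\neq0$ on $\p A$ and
\begin{equation}\label{balance}
\int_{\Gin}|\nabla\phi|=\int_{\Gout}|\nabla\phi| .
\end{equation}
Then there are smooth functions $b:\ol A\to(0,+\infty)$ and $u:\ol A\to[0,\pi]$ such that $\dv b\nabla u=0$ in $A$ and
\begin{equation}\label{data}
\begin{aligned}
b&=1, &\quad u&=0, &\quad \p_\nu u&=-|\nabla\phi| &\quad&\text{on }\Gin,\\
b&=1, & u&=\pi, & \p_\nu u&=|\nabla\phi| &&\text{on }\Gout.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The function $q=\Delta\phi/\phi$ vanishes near $\p A$, so it is smooth on $\ol A$.

We first check that $\phi$ spans the kernel of $\Delta-q$ in $X$. Let $\psi$ lie in this kernel. Since $\psi=\phi=0$ and $\nabla\phi\ne0$ on $\p A$, the quotient $\rho=\psi/\phi$ is smooth on $\ol A$. Moreover
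\[
\dv(\phi^2\nabla\rho)=\phi\Delta\psi-\psi\Delta\phi=0 .
\]
Multiplying by $\rho$ and integrating by parts gives $\int_A\phi^2|\nabla\rho|^2=0$, so $\rho$ is constant.

Now pick $w_0\in C^\infty(\ol A)$ equal to $1$ on $\Gin$ and to $-1$ on $\Gout$. Since $\p_\nu\phi=-|\nabla\phi|$ on $\p A$, Green's formula and \eqref{balance} yield
\[
\int_A\phi\,(\Delta-q)w_0=\int_A(\phi\Delta w_0-w_0\Delta\phi)=\int_{\p A}w_0|\nabla\phi|=0 .
\]
By the Fredholm alternative, $(\Delta-q)h=(\Delta-q)w_0$ for some $h\in X$. Thus $w=w_0-h$ satisfies
\[
\Delta w=qw\ \text{ in }A,\qquad w=1\ \text{ on }\Gin,\qquad w=-1\ \text{ on }\Gout .
\]

We have $\phi>0$ in $A$ and $w\neq0$ on $\p A$, so $w+i\phi$ maps $\ol A$ into the closed upper half-plane minus the origin. Hence
\[
b=w^2+\phi^2>0\qquad\text{and}\qquad u=\arg(w+i\phi)\in[0,\pi]
\]
are smooth on $\ol A$. The vector field $b\nabla u=w\nabla\phi-\phi\nabla w$ has divergence $wq\phi-\phi qw=0$. On $\p A$ we have $w+i\phi=\pm1$ and $\p_\nu u=w\,\p_\nu\phi=-w|\nabla\phi|$, which gives \eqref{data}.
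\end{proof}

\section{The Cantor set and the coefficient $a$}
\label{S3}

Let $z_1,\dots,z_4$ be the points $(\pm\frac38,\pm\frac38)$, and set $S_j(z)=z_j+z/4$. These maps send $K_0=[-\frac12,\frac12]^2$ onto its four corner squares of side $\frac14$. Denote by $\cS_k$ the set of the $4^k$ compositions of $k$ of them, with $\cS_0=\{\mathrm{id}\}$. The four-corner Cantor set is
\[
K=\bigcap_{k\geq0}\ \bigcup_{S\in\cS_k}S(K_0).
\]
Its natural probability measure $\mu$, a multiple of $\cH^1_{\vert K}$, gives the mass $4^{-k}$ to each square $S(K_0)$, $S\in\cS_k$. We write $\Omega=\R^2\sm K$.

The open disc $B_0=B(0,1)$ contains $K_0$. The discs $B_j=S_j(B_0)=B(z_j,\frac14)$, $1\le j\le 4$, have disjoint closures contained in $B_0$. We apply Lemma \ref{key} with
\[
A=B_0\sm\bigcup_{j=1}^4\ol B_j,\qquad \Gout=\p B_0,\qquad \Gin=\bigcup_{j=1}^4\p B_j .
\]
To define $\phi$, take smooth functions $\chi_0,\dots,\chi_4$ with values in $[0,1]$, supported in thin disjoint annuli around the five circles, with $\chi_j=1$ near $\p B_j$. Set
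\begin{equation}\label{phi}
\phi=\chi_0\ln\frac1{|z|}+\sum_{j=1}^4\frac{\chi_j}4\ln\big(4|z-z_j|\big)+\Big(1-\sum_{j=0}^4\chi_j\Big).
\end{equation}
This function is positive in $A$ and harmonic near $\p A$, and on $\p A$ it satisfies $\phi=0$ and $|\nabla\phi|=1$. Both sides of \eqref{balance} are equal to $2\pi$. Let $b$ and $u$ be the functions given by the lemma.

For $k\geq0$, put
\[
A_k=\bigcup_{S\in\cS_k}S(A)\qquad\text{and}\qquad E_k=\bigcup_{S\in\cS_k}S(\p B_0).
\]
Thus $E_k$ consists of $4^k$ circles of radius $4^{-k}$, and $\p A_k=E_k\cup E_{k+1}$. The closed discs $S(\ol B_0)$, $S\in\cS_k$, are disjoint, each has $\mu$-measure $4^{-k}$, and their union decreases to $K$ as $k\to+\infty$. So the sets $\ol A_k$ cover $\ol B_0\sm K$, they overlap only along the circles, and a compact subset of $\Omega$ meets finitely many of them. Define
\begin{equation}\label{defa}
a=b\circ S^{-1}\ \text{ on }S(\ol A)\quad(S\in\cS_k,\ k\geq0),\qquad a=1\ \text{ on }\R^2\sm B_0 .
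\end{equation}
All these formulas give the value $1$ on the circles. Hence $a$ is continuous, and even locally Lipschitz, on $\Omega$, and
\begin{equation}\label{ell}
0<\min_{\ol A}b\leq a\leq\max_{\ol A}b<+\infty .
\end{equation}

We also define $u_k$ on $\ol A_k$ by $u_k=4^{-k}u\circ S^{-1}$ on $S(\ol A)$, $S\in\cS_k$. On each circle, let $\p_r$ denote the normal derivative pointing away from its center. With $L=\dv a\nabla$, the lemma says that $Lu_k=0$ in $A_k$ and
\begin{equation}\label{uk}
u_k=\pi4^{-k}\ \text{ on }E_k,\qquad u_k=0\ \text{ on }E_{k+1},\qquad \p_ru_k=1\ \text{ on }E_k\cup E_{k+1}.
\end{equation}

\section{The main theorem and its proof}
\label{S4}

We first recall the definition of elliptic measure for a uniformly elliptic operator $L$ on $\Omega$. Since $K$ is Ahlfors regular of positive dimension, Wiener's criterion holds at each of its points. So every $f\in C(K)$ has a unique bounded continuous extension $v_f$ to $\R^2$ that is a weak solution of $Lv=0$ in $\Omega$; see \cite{LSW,HKM} for this theory. The elliptic measure with pole $z\in\Omega$ is the probability measure $\omega_L^z$ on $K$ such that $v_f(z)=\int f\,d\omega_L^z$ for all $f\in C(K)$, and $\omega_L^\infty$ is the weak limit of $\omega_L^z$ as $z\to\infty$.

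\begin{theorem}[David and Mayboroda \cite{DM}]\label{main}
There are a constant $C\geq1$ and a continuous function $a:\R^2\sm K\to[C^{-1},C]$, equal to $1$ outside $B(0,1)$, such that the operator $L=\dv a\nabla$ on $\R^2\sm K$ satisfies $\omega_L^\infty=\mu$. In addition,
\begin{equation}\label{comp}
C^{-1}\mu(F)\leq\omega_L^z(F)\leq C\mu(F)
\end{equation}
whenever $|z|\geq1$ and $F\subset K$ is measurable.
\end{theorem}

\begin{proof}
Take $a$ as in \eqref{defa}. In view of \eqref{ell}, only the assertions on elliptic measure remain to be proved. Fix $f\in C(K)$ and let $v=v_f$. Since $a$ is locally Lipschitz, $v\in W^{2,2}_{\mathrm{loc}}(\Omega)$ \cite[Theorem 8.8]{GT}. In particular $\nabla v$ has a trace on each circle, which is the same from both sides. Denote the mean of $v$ on $E_k$ and its flux through $E_k$ by
\[
m_k=\frac1{2\pi}\int_{E_k}v\qquad\text{and}\qquad J_k=\int_{E_k}\p_rv .
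\]
The vector fields $a\nabla v$ and $a(v\nabla u_k-u_k\nabla v)$ belong to $W^{1,2}(A_k)$ and are divergence free. We apply the divergence theorem to each of them. Since $a=1$ on $\p A_k$, \eqref{uk} gives
\begin{equation}\label{rec}
J_{k+1}=J_k\qquad\text{and}\qquad 2\pi\,m_{k+1}=2\pi\,m_k-\pi4^{-k}J_k .
\end{equation}

Outside $\ol B_0$ the function $v$ is bounded and harmonic, so it has a limit $v(\infty)$. Its mean on the circle $|z|=r\geq1$ is $m_0+\frac{J_0}{2\pi}\ln r$. Therefore $J_0=0$ and $v(\infty)=m_0$, and then \eqref{rec} shows that $m_k=m_0$ for all $k$.

The measure $\mu$ and the normalized length on $E_k$ both give the mass $4^{-k}$ to each disc $S(\ol B_0)$, $S\in\cS_k$. So $|m_k-\int f\,d\mu|$ is at most the largest oscillation of $v$ on one of these discs. This tends to $0$, because $v$ is uniformly continuous on $\ol B_0$. We conclude that
\begin{equation}\label{mean}
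v(\infty)=m_0=\int_Kf\,d\mu ,
\end{equation}
which means that $\omega_L^\infty=\mu$.

Finally let $f\geq0$, so that $v\geq0$. Harnack's inequality \cite[Corollary 8.21]{GT} gives $\max_{\p B_0}v\leq C\min_{\p B_0}v$, with $C$ independent of $f$. Hence $C^{-1}m_0\leq v\leq Cm_0$ on $\p B_0$, and also outside $B_0$ by the maximum principle for bounded harmonic functions. By \eqref{mean},
\[
C^{-1}\int f\,d\mu\leq\int f\,d\omega_L^z\leq C\int f\,d\mu\qquad\text{for }|z|\geq1 .
\]
As $f\geq 0$ is an arbitrary continuous function, \eqref{comp} follows.
\end{proof}

\begin{remark}
The proof did not use the Green function with pole at infinity, but it is easy to write down. Set $G=u_k+\frac\pi3\,4^{-k}$ on $\ol A_k$, and $G=\frac{4\pi}3+\ln|z|$ outside $B_0$. By \eqref{uk}, values and gradients agree along the circles, so $G\in C^1(\Omega)$ and $LG=0$. Since $0\leq u\leq\pi$, the function $G$ is comparable to $\dist(\cdot,K)$ in $B_0$, as in \cite{DM}.
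\end{remark}

\section{Other Cantor sets and higher dimensions}
\label{S5}

The data \eqref{uk} are invariant under rotations of each circle. So, as with the construction of \cite{DM}, one may rotate the contents of each disc independently, and the proof is unchanged.

The dimension of the ambient space played no role in Lemma \ref{key}, and this leads to new examples. Let $B_0$ be the open unit ball of $\R^n$, $n\geq2$. Let $S_1,\dots,S_N$, $N\geq2$, be similarities of the same ratio $\lambda$, such that the balls $S_j(\ol B_0)$ are disjoint and contained in $B_0$. Their attractor $K$ is Ahlfors regular of dimension $d=\ln N/\ln(1/\lambda)$. Let $\mu$ be the probability measure on $K$ that gives the mass $N^{-k}$ to each ball of generation $k$. When $d>n-2$, Wiener's criterion holds on $K$ and we define $\omega^z_L$ as before, requiring $v_f$ to tend to $0$ at infinity if $n\geq3$.

\begin{theorem}\label{high}
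If $d>n-2$, there are constants $c>0$, $C\geq1$ and a continuous function $a:\R^n\sm K\to[C^{-1},C]$, equal to $1$ outside $B_0$, such that for $L=\dv a\nabla$,
\[
C^{-1}\mu\leq|z|^{n-2}\omega_L^z\leq C\mu\qquad\text{for }|z|\geq1,
\]
and $|z|^{n-2}\omega_L^z$ converges weakly to $c\mu$ as $z\to\infty$.
\end{theorem}

\begin{proof}
We keep the notation of Sections \ref{S3} and \ref{S4}, with spheres in place of circles. Let $\sigma$ be the area of $\p B_0$, and set
\[
\theta=(N\lambda^{n-1})^{-1}\qquad\text{and}\qquad\gamma=\theta\lambda=\lambda^{d+2-n}<1 .
\]
Then $E_k$ has area $\sigma\theta^{-k}$. In \eqref{phi}, replace the logarithmic terms by the radial harmonic functions that vanish on the boundary spheres and are positive on the side of $A$, normalized so that $|\nabla\phi|=1$ on $\Gout$ and $|\nabla\phi|=\theta$ on $\Gin$. Then \eqref{balance} holds, and Lemma \ref{key} provides $b$ and $u$. Define $a$ by \eqref{defa}, and take $u_k=\gamma^ku\circ S^{-1}$ on $S(\ol A)$, $S\in\cS_k$. Thus $u_k=\pi\gamma^k$ and $\p_ru_k=\theta^k$ on $E_k$, while $u_k=0$ and $\p_ru_k=\theta^{k+1}$ on $E_{k+1}$.

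Let $m_k$ again be the mean of $v=v_f$ on $E_k$. The identities \eqref{rec} become
\[
J_{k+1}=J_k\qquad\text{and}\qquad\sigma m_{k+1}=\sigma m_k-\pi\gamma^kJ_k .
\]
For $r\geq1$, the mean of $v$ on the sphere $|z|=r$ is $m_0r^{2-n}$, so $J_0=-(n-2)\sigma m_0$. Summing over $k$, we get
\[
\int_Kf\,d\mu=\lim_{k\to+\infty}m_k=\frac{m_0}{c},\qquad\text{where }\ \frac1c=1+\frac{\pi(n-2)}{1-\gamma}.
\]
For $|z|\geq1$ we can write $|z|^{n-2}v(z)=v^*(z/|z|^2)$, where the Kelvin transform $v^*$ is harmonic in all of $B_0$ and equal to $v$ on $\p B_0$. Hence $|z|^{n-2}v(z)$ tends to $v^*(0)=m_0$ at infinity. If $f\geq0$, it also lies between $C^{-1}m_0$ and $Cm_0$, by Harnack's inequality on $\p B_0$ and the maximum principle for $v^*$. Both assertions follow.
\end{proof}

For example, consider in $\R^3$ the eight maps $z\mapsto\lambda z+(\pm t,\pm t,\pm t)$, with $\frac18<\lambda<t<(1-\lambda)/\sqrt3$. They satisfy the assumptions, and $K$ is a product of three Cantor sets. The choice $\lambda=8^{-1/2}$, $t=0.36$ gives the eight-corner set of dimension $2$, which is the analogue in $\R^3$ of the four-corner set.

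The condition $d>n-2$ cannot be dropped. Without it, $K$ has zero capacity and carries no elliptic measure for any uniformly elliptic operator. This applies to the product of three Cantor sets of dimension $\frac13$ mentioned at the end of \cite{DM}. That set would require degenerate coefficients, which we do not consider here.

\end{document}
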